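\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tTheta}{\tilde{\Theta}}
\newcommand{\tvartheta}{\tilde{\vartheta}}
\newcommand{\tvarphi}{\tilde{\varphi}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ebf}{\mathbf{e}}

\begin{document}
\title[Harmonic Eisenstein Series from Hecke's Kernel]{Harmonic Eisenstein Series from Hecke's Theta Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

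\begin{abstract}
We give a short proof of Li's theorem on harmonic Eisenstein series of weight one. An integration by parts turns his regularized theta integral into Hecke's convergent integral with a logarithm inserted, whose modularity is immediate.
\end{abstract}

\maketitle

\section{Introduction}
Integrating a theta kernel is one of the oldest ways to produce modular forms from indefinite lattices. For a lattice of signature $(1,1)$, the kernel $\Theta(\tau,t)$ depends on a point $\tau=u+iv$ of the upper half-plane and a real parameter $t>0$. Hecke \cite{Hecke} found that integration in $t$ yields a holomorphic form $\vartheta(\tau)$ of weight one, and isotropic lattices lead in this way to Eisenstein series. Later accounts and generalizations are in \cite{Kudla} and \cite[\S 6]{FM}.

In \cite{Li}, Li lifted these Eisenstein series along the operator $\xi f:=2iv\,\overline{\partial f/\partial\overline{\tau}}$ of Bruinier and Funke \cite{BF}. His lift $\tvartheta(\tau)$ is the regularized integral of a second kernel $\tTheta(\tau,t)$. He computed its Fourier expansion and proved that it is a harmonic Maass form of weight one. This means that it is real-analytic, modular of weight one, killed by $\Delta_1=-\xi\circ\xi$, and of at most exponential growth at the cusp. Most of the work in \cite{Li} goes into the modularity of $\tTheta$, which is built from a discontinuous function that is not integrable. The Fourier transform of that function is found from differential equations for distributions. Poisson summation is then applied to a shifted lattice, and a pole is removed as the shift tends to zero.

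In this note, we will prove the whole of Li's theorem without these steps. The reason they can be skipped is that, for each $h=(h_1,h_2)$ indexing a component,
\begin{equation}\label{eq:key}
t\frac{\partial}{\partial t}\tTheta_h=-2\,\Theta_{h'},
\quad\text{and hence}\quad
\tvartheta_h(\tau)=2\int_0^\infty\Theta_{h'}(\tau,t)\log t\,\frac{dt}{t},
\end{equation}
where $h'=(h_1,-h_2)$. The last integral converges absolutely, so $\tvartheta$ inherits its transformation law from Hecke's kernel. Apart from standard analysis, we only use Poisson summation for a Schwartz function of one variable, and the value and derivative of the Hurwitz zeta function at zero.

The ideas involved have appeared before. The closest work is that of Charollois and Li \cite{CL} on anisotropic lattices. They deform Hecke's integral with a spectral parameter and differentiate, which amounts to inserting $\log t$, and they also use the reflection $h\mapsto h'$. Their integral has a boundary contribution, and to cancel it they construct a modular $\xi$-preimage of the theta kernel. No such correction is needed here. That the error functions of Zwegers \cite{Zw} are primitives of theta kernels along geodesics is known from Funke and Kudla \cite{FK}; see also \cite[\S 3]{BFIL}. Our contribution is to combine these two ideas into \eqref{eq:key}. The integrals giving the Fourier coefficients are in substance those of \cite{Hecke, Li}, and we evaluate them in full.

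A different construction, for Eisenstein series with Dirichlet characters, is due to Herrero and von Pippich \cite{HP}. Following Kudla, Rapoport and Yang \cite{KRY}, they differentiate a non-holomorphic Eisenstein series. Their argument quotes its Fourier expansion and analytic continuation, together with the functional equation of a confluent hypergeometric function, and it does not treat the integral of $\tTheta$. We need none of these inputs. The two constructions are compared in Remark \ref{rmk:Eis}.

We establish the properties of $\Theta$ in Section \ref{sec:kernel} and integrate its terms in Section \ref{sec:integrals}. The last section contains the proof of \eqref{eq:key} and of Li's result, Theorem \ref{thm:main}.

\section{Hecke's Theta Kernel}\label{sec:kernel}
Fix an integer $N\ge1$. For $X=(x_1,x_2)$ and $Y=(y_1,y_2)$ in $\Rb^2$, put
\[
Q(X):=\frac{x_1x_2}{N},\qquad B(X,Y):=\frac{x_1y_2+x_2y_1}{N},\qquad X':=(x_1,-x_2).
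\]
The lattice $L:=N\Zb^2$ has dual $L^*=\Zb^2$. The reflection $X\mapsto X'$ preserves both lattices and changes the signs of $Q$ and $B$. Write $\ebf(z):=e^{2\pi iz}$ and $q^n:=\ebf(n\tau)$, and let $\ef_h$ be the standard basis vectors of $\Cb[L^*/L]$. A function $f=\sum_hf_h\ef_h$ has weight one for the Weil representation $\rho_{\pm L}$ of $\SL_2(\Zb)$ exactly when
\begin{equation}\label{eq:weil}
\begin{split}
f_h(\tau+1)&=\ebf(\pm Q(h))f_h(\tau),\\
f_h(-1/\tau)&=\frac{\tau}{N}\sum_{\delta\in L^*/L}\ebf(\mp B(\delta,h))f_\delta(\tau).
\end{split}
\end{equation}

For $t>0$, we use the coordinates
\[
\lambda_\pm:=\sqrt{\pi v/N}\,(t^{-1}x_1\pm tx_2).
\]
They satisfy $\lambda_+^2-\lambda_-^2=4\pi vQ(X)$ and are exchanged by $X\mapsto X'$. Hecke's kernel $\Theta=\sum_h\Theta_h\ef_h$ is given by $\Theta_h(\tau,t):=\sum_{X\in L+h}\varphi_X$, where
\begin{equation}\label{eq:phi}
\begin{split}
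\varphi_X&:=\pi^{-1/2}\lambda_+e^{-\lambda_-^2}q^{Q(X)}\\
&\phantom{:}=\sqrt{v/N}\,(t^{-1}x_1+tx_2)\,\ebf(Q(X)u)\,e^{-\pi v(t^{-2}x_1^2+t^2x_2^2)/N}.
\end{split}
\end{equation}
Call a function of $t$ \emph{rapidly decreasing} if it is $O((t+t^{-1})^{-A})$ for every $A>0$. The following classical facts both come from one partial Poisson summation (compare \cite[\S 5]{Bo}).

\begin{prop}\label{prop:Theta}
The kernel $\Theta(\tau,t)$ is rapidly decreasing in $t$ for each $\tau$, and has weight one for $\rho_L$ in $\tau$ for each $t$.
\end{prop}

\begin{proof}
For $c,d\in\Zb$, set
\[
g_{c,d}(\tau):=\frac{c\overline{\tau}+d}{v}\,e^{-\pi t^2|c\tau+d|^2/(Nv)},
\]
and write $t(c\tau+d)/\sqrt{Nv}=w+ib$ with $w,b\in\Rb$. The substitution $x=t\sqrt{N/v}\,z$ gives
\begin{align*}
\int_\Rb\varphi_{(x,c)}\,\ebf(xd/N)\,dx
&=t\sqrt{N/v}\int_\Rb(z+b)e^{-\pi(z^2+b^2)}\ebf(zw)\,dz\\
&=t\sqrt{N/v}\,(iw+b)e^{-\pi(w^2+b^2)}=it^2g_{c,d}(\tau).
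\end{align*}
Poisson summation over $x_1\in N\Zb+h_1$, with $x_2=c$ fixed, therefore yields
\begin{equation}\label{eq:poisson}
\Theta_h(\tau,t)=\frac{it^2}{N}\sum_{c,d\in\Zb}\chi_h(c,d)\,g_{c,d}(\tau),
\end{equation}
where $\chi_h(c,d):=\mathbf{1}_{c\equiv h_2\,(N)}\,\ebf(-dh_1/N)$. Since $g_{0,0}=0$, this decays exponentially as $t\to\infty$. The symmetry $\Theta_{(h_1,h_2)}(\tau,t)=\Theta_{(h_2,h_1)}(\tau,1/t)$ handles $t\to0$.

Next, $g_{c,d}(\tau+1)=g_{c,c+d}(\tau)$ and $g_{c,d}(-1/\tau)=\tau g_{d,-c}(\tau)$. So \eqref{eq:weil} reduces to
\begin{align*}
\chi_h(c,d-c)&=\ebf(Q(h))\chi_h(c,d),\\
\chi_h(-d,c)&=\frac1N\sum_{\delta\in L^*/L}\ebf(-B(\delta,h))\chi_\delta(c,d).
\end{align*}
The first identity is clear. In the second, only $\delta_2\equiv c$ contributes, and summing over $\delta_1$ gives $\mathbf{1}_{d\equiv-h_2\,(N)}\,\ebf(-ch_1/N)$, which is the left side.
\end{proof}

For a function $F$ of $t>0$, define
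\[
I(F):=\int_0^\infty F(t)\,\frac{dt}{t},\qquad J(F):=2\int_0^\infty F(t)\log t\,\frac{dt}{t}.
\]
Hecke's Eisenstein series is $\vartheta=\sum_h\vartheta_h\ef_h$ with $\vartheta_h:=I(\Theta_h)$. This integral converges absolutely by Proposition \ref{prop:Theta}, so it agrees with its regularization in \cite{Li}.

\section{Some Elementary Integrals}\label{sec:integrals}
We now apply $I$ and $J$ to the terms of $\Theta_h$, keeping $\tau$ fixed. As usual, $\erf(x):=\frac{2}{\sqrt\pi}\int_0^xe^{-r^2}dr$, $\erfc:=1-\erf$ and $\Gamma(0,a):=\int_a^\infty e^{-r}\frac{dr}{r}$.

\subsection{Anisotropic Part}
The term of an anisotropic vector is either even or odd about the point $t=|x_1/x_2|^{1/2}$. This is the source of the logarithms in the Fourier expansion.

\begin{prop}\label{prop:aniso}
Let $X\in\Zb^2$ and $n:=Q(X)$. Then
\begin{align*}
I(\varphi_X)&=\sgn(x_1)q^n, & J(\varphi_X)&=\sgn(x_1)\log|x_1/x_2|\,q^n &&\text{if }n>0,\\
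I(\varphi_X)&=0, & J(\varphi_X)&=-\sgn(x_1)\Gamma(0,4\pi v|n|)\,q^n &&\text{if }n<0.
\end{align*}
Both $I$ and $J$ can be applied termwise to $\sum_{X\in L+h,\,Q(X)\ne0}\varphi_X$.
\end{prop}

\begin{proof}
Put $a:=4\pi v|n|$ and $t=|x_1/x_2|^{1/2}e^r$, so that $dt/t=dr$ and $2\log t=\log|x_1/x_2|+2r$. Then \eqref{eq:phi} reads
\[
\varphi_X=\sgn(x_1)\,q^n\cdot
\begin{cases}
\sqrt{a/\pi}\,\cosh r\;e^{-a\sinh^2r}, & n>0,\\
-\sqrt{a/\pi}\,\sinh r\;e^{-a\cosh^2r}, & n<0.
\end{cases}
\]
Call the upper function $p(r)$. It is even, and the substitution $z=\sinh r$ shows that $\int_\Rb p(r)\,dr=1$. This settles the case $n>0$.

The lower function is odd and equals $\frac12\frac{d}{dr}\erfc(\sqrt a\cosh r)$. So for $n<0$ we have $I(\varphi_X)=0$, and integration by parts gives
\[
J(\varphi_X)=-\sgn(x_1)q^nK(a),\qquad K(a):=\int_\Rb\erfc(\sqrt a\cosh r)\,dr.
\]
Now $K'(a)=-a^{-1}e^{-a}\int_\Rb p(r)\,dr=-a^{-1}e^{-a}$, and $K(a)\to0$ as $a\to\infty$. Thus $K(a)=\Gamma(0,a)$.

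In both cases $|\varphi_X|\le e^{-a/2}p(r)$. From $|r|\le|\sinh r|$ we get $\int_\Rb|r|p(r)\,dr\le(\pi a)^{-1/2}$. As $a\ge4\pi v/N$, it follows that
\[
\int_0^\infty|\varphi_X|\,(1+|\log t|)\,\frac{dt}{t}\ll_{v,N}(1+\log|x_1x_2|)\,e^{-2\pi v|x_1x_2|/N}.
\]
The right side is summable over $x_1x_2\ne0$, so Fubini's theorem gives the last claim.
\end{proof}

\subsection{Isotropic Part}
Let $\Theta_h^0$ be the sum of $\varphi_X$ over all $X\in L+h$ with $Q(X)=0$. If $N$ divides exactly one of $h_1,h_2$, let $\alpha\in(0,1)$ be the fractional part of $(h_1+h_2)/N$ and put
\begin{equation}\label{eq:c0}
\begin{split}
c_h(0)&:=\tfrac12-\alpha,\\
\tc_h(0)&:=c_h(0)\Big(\log(\pi N)-\frac{\Gamma'(1/2)}{\Gamma(1/2)}\Big)-\log\Gamma(\alpha)+\log\Gamma(1-\alpha).
\end{split}
\end{equation}
For all other $h$, put $c_h(0)=\tc_h(0)=0$. Recall that the Hurwitz zeta function $H(s,\alpha)=\sum_{m\ge0}(m+\alpha)^{-s}$ extends holomorphically to $s\ne1$, and that \cite[\S 13.21]{WW}
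\begin{equation}\label{eq:lerch}
H(s,\alpha)=\tfrac12-\alpha+s\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}+O(s^2)\qquad(s\to0).
\end{equation}

\begin{prop}\label{prop:iso}
We have $I(\Theta_h^0)=c_h(0)$ and $J(\Theta^0_{h'})=c_h(0)\log v+\tc_h(0)$.
\end{prop}

\begin{proof}
If $N$ divides neither $h_1$ nor $h_2$, the sums are empty. If it divides both, the terms of $X$ and $-X$ cancel. In the remaining cases, take the upper sign below if $N\mid h_2$ and the lower sign if $N\mid h_1$. With $y:=\sqrt{Nv}\,t^{\mp1}$, we have
\[
\Theta_h^0=\theta(y),\qquad\Theta_{h'}^0=\pm\theta(y),\qquad\theta(y):=\sum_{m\in\Zb+\alpha}my\,e^{-\pi m^2y^2}.
\]
The case $c=0$ of the Poisson summation above says that $\theta(y)=iy^{-2}\sum_{d\in\Zb}d\,\ebf(-d\alpha)e^{-\pi d^2/y^2}$. Hence $\theta$ is rapidly decreasing and $M(s):=\int_0^\infty\theta(y)y^s\frac{dy}{y}$ is entire. Termwise integration for $\Re s>1$ gives
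\[
M(s)=\tfrac12\pi^{-(s+1)/2}\,\Gamma\big(\tfrac{s+1}{2}\big)\big(H(s,\alpha)-H(s,1-\alpha)\big).
\]
By \eqref{eq:lerch}, $M(0)=c_h(0)$ and $2M'(0)=c_h(0)\log N-\tc_h(0)$. Finally, $\pm2\log t=\log(Nv)-2\log y$, so that
\[
I(\Theta_h^0)=M(0),\qquad J(\Theta_{h'}^0)=M(0)\log(Nv)-2M'(0).\qedhere
\]
\end{proof}

The statements about $I$ add up to Hecke's expansion
\begin{equation}\label{eq:hecke}
\vartheta_h(\tau)=\sum_{n\in\Qb_{\ge0}}c_h(n)q^n,\qquad
c_h(n):=\sum_{\substack{X\in L+h\\Q(X)=n}}\sgn(x_1)\quad(n>0).
\end{equation}
In particular, $\vartheta$ is holomorphic.

\section{The Regularized Theta Integral}\label{sec:main}
In our coordinates, and with $\sgn(0)=0$, Li's kernel is
\begin{align*}
\tTheta_h(\tau,t)&:=c_h(0)+\sum_{X\in L+h}\tvarphi_X,\\
\tvarphi_X&:=\sgn(\lambda_+)\big(\mathbf{1}_{Q(X)<0}-\erfc|\lambda_+|\big)q^{-Q(X)}.
\end{align*}
The inequality $\erfc|x|\le e^{-x^2}$ bounds $|\tvarphi_X|$ by $e^{-2\pi v|Q(X)|}$ if $Q(X)\ne0$, and by $e^{-\lambda_+^2}$ if $Q(X)=0$. So the series converges absolutely. Li defines $\tvartheta_h(\tau)$ as the constant term at $s=0$ of the continuation of
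\[
\tvartheta_h(\tau;s):=\int_0^1\tTheta_h(\tau,t)\,t^s\,\frac{dt}{t}+\int_1^\infty\tTheta_h(\tau,t)\,t^{-s}\,\frac{dt}{t}.
\]

\begin{prop}\label{prop:parts}
These integrals converge for $\Re s>0$, their sum extends meromorphically to $\Cb$, and $\tvartheta_h=J(\Theta_{h'})$.
\end{prop}

\begin{proof}
If $Q(X)\ge0$, then $\sgn(\lambda_+)=\sgn(x_1+x_2)$ for all $t$. Thus every $X$ satisfies
\[
\tvarphi_X=\big(\erf(\lambda_+)-\mathbf{1}_{Q(X)\ge0}\,\sgn(x_1+x_2)\big)q^{-Q(X)},
\]
which is smooth in $t$. Since $t\partial_t\lambda_+=-\lambda_-$, we obtain
\begin{equation}\label{eq:derivative}
t\partial_t\tvarphi_X=-2\pi^{-1/2}\lambda_-e^{-\lambda_+^2}q^{-Q(X)}=-2\varphi_{X'}.
\end{equation}
The sum of the right side over $L+h$ converges locally uniformly in $t$, so $t\partial_t\tTheta_h=-2\Theta_{h'}$. By Proposition \ref{prop:Theta}, $\tTheta_h$ is then bounded in $t$. For $\Re s>0$ the integrals therefore converge, and integration by parts gives
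\[
\tvartheta_h(\tau;s)=\frac2s\left(\tTheta_h(\tau,1)+\int_0^1\Theta_{h'}\,t^s\,\frac{dt}{t}-\int_1^\infty\Theta_{h'}\,t^{-s}\,\frac{dt}{t}\right).
\]
The bracket is entire in $s$ because $\Theta_{h'}$ is rapidly decreasing. The constant term of $\tvartheta_h(\tau;s)$ is twice the derivative of the bracket at $s=0$, and this is $J(\Theta_{h'})$.
\end{proof}

\begin{thm}[Li \cite{Li}]\label{thm:main}
For every $N\ge1$, the function $\tvartheta=\sum_{h\in L^*/L}\tvartheta_h\ef_h$ is a harmonic Maass form of weight one for $\rho_{-L}$ with $\xi\tvartheta=\vartheta$. Its components are
\begin{equation}\label{eq:FE}
\tvartheta_h(\tau)=\sum_{n\in\Qb_{\ge0}}\tc_h(n)q^n+c_h(0)\log v-\sum_{n\in\Qb_{>0}}c_h(n)\Gamma(0,4\pi vn)q^{-n},
\end{equation}
where $c_h(n)$ and $\tc_h(0)$ are given by \eqref{eq:c0} and \eqref{eq:hecke}, and
\[
\tc_h(n):=\sum_{\substack{X\in L+h\\Q(X)=-n}}\sgn(x_1)\log\left|\frac{x_1}{x_2}\right|\qquad(n>0).
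\]
\end{thm}

\begin{proof}
The reflection changes the signs of $Q$ and $B$ in \eqref{eq:weil}. So by Proposition \ref{prop:Theta}, $\sum_h\Theta_{h'}\ef_h$ has weight one for $\rho_{-L}$. By Proposition \ref{prop:parts}, the same holds for $\tvartheta$.

Now write $\Theta_{h'}=\Theta^0_{h'}+\sum\varphi_{X'}$, where $X$ runs over the anisotropic vectors in $L+h$, and apply $J$. Since $Q(X')=-Q(X)$, Propositions \ref{prop:aniso} and \ref{prop:iso} give \eqref{eq:FE}.

The coefficients are real, supported on $\frac1N\Zb$ and of polynomial growth. Hence $\tvartheta=O(\log v)$ as $v\to\infty$, and \eqref{eq:FE} can be differentiated termwise. From
\[
\xi(q^n)=0,\qquad\xi(\log v)=1,\qquad\xi\big(\Gamma(0,4\pi vn)q^{-n}\big)=-q^n
\]
and \eqref{eq:hecke}, we get $\xi\tvartheta=\vartheta$. Then $\Delta_1\tvartheta=-\xi\vartheta=0$. As $\Delta_1$ is elliptic with real-analytic coefficients, $\tvartheta$ is real-analytic.
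\end{proof}

\begin{rmk}
In the arXiv version of \cite{Li}, the last term of $\tc_h(0)$ is printed as $\log\Gamma(-\langle h_j/N\rangle)$, where $\langle x\rangle\in(0,1]$ represents $x$ modulo $\Zb$. This is a misprint for $\log\Gamma(\langle-h_j/N\rangle)$, which is what the proof there produces and what \eqref{eq:c0} states. Our $\tvarphi_X$ is the function $\varphi^+_\tau-\varphi^*_\tau$ of that paper evaluated at $\iota_t(X)$.
\end{rmk}

\begin{rmk}
The modularity of $\tTheta$ was not used, but it also follows, because
\[
\tTheta_h(\tau,t)=\int_t^\infty\Theta_{h'}(\tau,w)\,\frac{dw}{w}-\int_0^t\Theta_{h'}(\tau,w)\,\frac{dw}{w}.
\]
Indeed, both sides have the same derivative in $t$, and the limits of the right side at $0$ and $\infty$ add up to zero. It remains to check this for the left side. It holds for each $\tvarphi_X$ with $Q(X)\ne0$, and so for their sum by dominated convergence. The rest of $\tTheta_h$ tends to $c_h(0)$ at one end. By \eqref{eq:derivative} and $M(0)=c_h(0)$, it tends to $-c_h(0)$ at the other.
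\end{rmk}

\begin{rmk}\label{rmk:Eis}
The function $E_h(\tau,s):=I(t^{2s}\Theta_h)$ is entire in $s$. For $\Re s>\frac12$, integrating \eqref{eq:poisson} termwise gives
\[
E_h(\tau,s)=\frac{i\,\Gamma(s+1)}{2\pi}\Big(\frac{Nv}{\pi}\Big)^s\sum_{(c,d)\ne(0,0)}\frac{\chi_h(c,d)}{(c\tau+d)\,|c\tau+d|^{2s}}.
\]
Proposition \ref{prop:parts} says that $\tvartheta_h(\tau)=\partial_sE_{h'}(\tau,s)|_{s=0}$. Thus Li's form is the derivative of an Eisenstein series, like the weight one forms of \cite{KRY} and \cite{HP}.
\end{rmk}

\end{document}
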